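\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathcal G}}

\begin{document}
\title{Generating rank of binary symplectic dual polar spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a $2n$-dimensional symplectic space over the field of two elements
and let $\G(V)$ be the associated dual polar space.
We show that the generating rank of $\G(V)$ is
$\lambda(n)=(2^{n}+1)(2^{n-1}+1)/3$
and that every apartment lies in a generating set of this size (Theorem 2).
The value of the generating rank was known only for $n\le 5$,
and $\F_{2}$ was the last field over which the problem was open for symplectic dual polar spaces.
As applications, we prove Brouwer's conjecture over the integers (Theorem 3),
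find the generating rank of the near polygon ${\mathbb I}_{n}$ (Theorem 4),
and show that every generating set of $\G(V)$ is determined by its metric (Theorem 5).
\end{abstract}

\maketitle

\section{Introduction}
The question answered in this note goes back to Cooperstein \cite{Coop1}.
It is a strong form of a conjecture of Brouwer, whose original form is recalled below (Theorem 1).

A set of points in a point-line geometry is a {\it subspace} if it contains every line
which it meets in at least two points.
A set {\it generates} the geometry if no proper subspace contains it,
and the least size of a generating set is the {\it generating rank}.
When all lines have three points, there is also a linear invariant.
Take the vector space over $\F_{2}$ whose basis is the set of points
and factor out the sum of the points of each line.
The dimension of the quotient is the {\it universal embedding dimension}.
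The quotient is spanned by any generating set, so its dimension does not exceed the generating rank.

Let $V$ be a $2n$-dimensional vector space with a non-degenerate alternating form.
The {\it symplectic dual polar space} $\G(V)$ has the $n$-dimensional totally isotropic subspaces
as points and the $(n-1)$-dimensional ones as lines.
Over $\F_{2}$ it is also denoted by $DW(2n-1,2)$ or $DQ(2n,2)$. Put
$$\lambda(n):=\frac{(2^{n}+1)(2^{n-1}+1)}{3}.$$
The following was conjectured by Brouwer.

\begin{theorem}[Li \cite{Li}, Blokhuis and Brouwer \cite{BB2}]\label{theorem1}
If $V$ is defined over $\F_{2}$ then the universal embedding dimension of $\G(V)$ is $\lambda(n)$.
\end{theorem}

Over every field other than $\F_{2}$, the generating rank of $\G(V)$ is
$\binom{2n}{n}-\binom{2n}{n-2}$.
This is due to Cooperstein \cite{Coop2} for finite fields and
to De Bruyn and Pasini \cite{DP} in general.
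Over $\F_{2}$, Theorem \ref{theorem1} gives only a lower bound,
since a point in the linear span of a set need not be reachable from that set by completing lines.
Cooperstein \cite{Coop1} showed that the bound is attained for $n\le 5$.
Equality for all $n$ has been expected but remained unproved;
see the surveys in \cite{CS,Coop3} and the introduction of \cite{CGP}.

Our construction resembles the treatment of apartments in Pankov's paper \cite{Pankov}.
It is shown there that the isometric copies of the $n$-dimensional hypercube
in a dual polar space of rank $n$ are precisely the apartments.
The proof studies an apartment through its traces on the $2n$ parabolic subspaces
$[p\rangle$ attached to the points $p$ of a frame;
each trace is a configuration of the same kind in rank $n-1$.
Our generating sets are also built from parabolic subspaces, but not from those of a frame.
The non-orthogonality graph of a frame is a perfect matching.
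We take instead a basis $p_{1},\dots,p_{2n}$ whose graph is the tree $\textsf{E}_{2n}$.
This choice has two effects.
First, the vectors which precede $p_{k}$ and are orthogonal to it induce
a configuration of the same series in $[p_{k}\rangle$, so induction applies.
Second, the transvections defined by the basis generate a whole orthogonal group,
so the subspaces $[p_{k}\rangle$ and at most one further point generate $\G(V)$.
The resulting recursion can be solved exactly, and it gives $\lambda(n)$ (Theorem 2).

Some of the tools are well known.
Generation by means of parabolic subspaces is a standard method;
for geometries with three points on a line see \cite{Coop1,BB1,DeBruyn}.
The orbits of groups generated by transvections over $\F_{2}$ were described by
Janssen \cite{Janssen} and by Brown and Humphries \cite{BH}, see also \cite{SSVZ};
Lemma \ref{lemma3} is a special case of that description.
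The lower bound is Brouwer's eigenvalue bound.
We include short proofs of both.
What is new is the recursion along the series $\textsf{E}_{k}$ and the fact that it meets the lower bound.

Theorem \ref{theorem1} is not used, and we recover it as a special case of a statement over the integers (Theorem 3).
As further applications, we determine the generating rank of the near polygon ${\mathbb I}_{n}$ (Theorem 4)
and obtain for generating sets an analogue of the metric characterization of apartments (Theorem 5).

\section{Basics}

\subsection{Symplectic and quadratic forms}
From now on all symplectic spaces are over $\F_{2}$, and dimension means vector space dimension.
We write $(x,y)$ for the form on $V$, where $\dim V=2n$,
and $\langle\,\cdot\,\rangle$ for linear span.
A non-zero vector $p$ defines the {\it transvection}
$$t_{p}(x):=x+(x,p)p,$$
which is an involution in ${\rm Sp}(V)$.

A {\it quadratic form} on $V$ is a function $Q:V\to\F_{2}$ with $Q(x+y)=Q(x)+Q(y)+(x,y)$.
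Its values on a basis can be prescribed arbitrarily and determine it.
A vector $x$ is {\it singular} if $Q(x)=0$ and {\it non-singular} otherwise.
If $p$ is non-singular then $t_{p}$ belongs to the orthogonal group ${\rm O}(Q)$.
For a symplectic basis $e_{1},f_{1},\dots,e_{n},f_{n}$, the {\it Arf invariant}
$\sum_{i}Q(e_{i})Q(f_{i})$ does not depend on the basis.
The form is {\it hyperbolic} if this invariant is $0$ and {\it elliptic} if it is $1$.
Maximal totally singular subspaces have dimension $n$ in the first case and $n-1$ in the second.
Forms of the same type are conjugate under ${\rm Sp}(V)$.
Replacing $Q(x)$ by $Q(x)+(x,a)$ adds $Q(a)$ to the Arf invariant.

We need two classical facts \cite[Chapters 7 and 11]{Taylor}.
\begin{enumerate}
\item[$\bullet$] (Witt) A linear bijection between subspaces of $V$ which preserves
the symplectic form extends to an element of ${\rm Sp}(V)$.
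If it preserves $Q$ then it extends to an element of ${\rm O}(Q)$.
\item[$\bullet$] (Dieudonn\'e) The transvections $t_{p}$ with $Q(p)=1$ generate ${\rm O}(Q)$,
except when $n=2$ and $Q$ is hyperbolic.
\end{enumerate}

\subsection{Dual polar spaces}
The elements of $\G(V)$ will be called {\it Lagrangians}.
An $(n-1)$-dimensional totally isotropic subspace $Z$ lies in three Lagrangians,
one for each non-zero vector of $Z^{\perp}/Z$, and these form a line.
For $n=0$ the geometry is a single point.

Two distinct Lagrangians on a line are {\it adjacent}.
The following facts about the adjacency graph can be found in \cite[Section 9.4]{BCN}.
The distance is $d(X,Y)=n-\dim(X\cap Y)$ and the graph is distance-regular.
If $k_{j}$ is the number of vertices at distance $j$ from a given one then
\begin{equation}\label{eq-spheres}
\sum_{j=0}^{n}k_{j}t^{j}=\prod_{i=1}^{n}(1+2^{i}t).
\end{equation}
For every Lagrangian $Y$ and every line there is $j$ such that one point of the line
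is at distance $j$ from $Y$ and the other two are at distance $j+1$.

\subsection{Parabolic subspaces and apartments}
For a non-zero vector $p$, let $[p\rangle$ be the set of Lagrangians containing $p$
and let $V_{p}:=p^{\perp}/\langle p\rangle$.
The set $[p\rangle$ is a subspace of $\G(V)$, called {\it parabolic},
and $X\mapsto X/\langle p\rangle$ identifies it with $\G(V_{p})$.
If $q\in p^{\perp}\setminus\langle p\rangle$ has image $\bar q$ in $V_{p}$,
then this identification takes $[p\rangle\cap[q\rangle$ to $[\bar q\rangle$.

A {\it frame} is the set of vectors of a symplectic basis $e_{1},f_{1},\dots,e_{n},f_{n}$.
Its {\it apartment} consists of the $2^{n}$ Lagrangians spanned by subsets of the frame.
The apartment is the union of its traces on $[e_{1}\rangle$ and $[f_{1}\rangle$,
and these traces are apartments of $\G(V_{e_{1}})$ and $\G(V_{f_{1}})$.

\section{Generating sets}

\subsection{Main result}

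\begin{theorem}\label{theorem2}
Let $V$ be a $2n$-dimensional symplectic space over $\F_{2}$.
The generating rank of $\G(V)$ is equal to $\lambda(n)$.
Moreover, every apartment of $\G(V)$ is contained in a generating set with $\lambda(n)$ elements.
\end{theorem}

\begin{rem}{\rm
By \cite[Theorem 2]{Pankov}, for $n\ge 3$ the second assertion applies to
every isometric copy of the $n$-dimensional hypercube in $\G(V)$.
}\end{rem}

We now introduce the bases used in the proof. Consider the infinite tree
$$
\begin{array}{ccccccccccccc}
&&&&3\\
&&&&|\\
1&-&2&-&4&-&5&-&6&-&7&-&\cdots
\end{array}
$$
and denote by $\textsf{E}_{k}$ its subgraph induced on $\{1,\dots,k\}$.
Linearly independent vectors $p_{1},\dots,p_{k}$ form an {\it $\textsf{E}_{k}$-sequence}
if $(p_{i},p_{j})=1$ exactly when $i$ and $j$ are joined by an edge.
Every symplectic basis gives an $\textsf{E}_{2n}$-sequence, namely
\begin{equation}\label{eq-model}
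\begin{gathered}
p_{1}=e_{1},\qquad p_{2}=f_{1},\qquad p_{3}=e_{2},\qquad p_{4}=e_{1}+f_{2},\\
p_{2i-1}=e_{i-1}+e_{i},\qquad p_{2i}=f_{i}\qquad (3\le i\le n).
\end{gathered}
\end{equation}
For $n=1$ only $p_{1}$ and $p_{2}$ occur.
By Witt's theorem, all $\textsf{E}_{k}$-sequences of $V$ are conjugate under ${\rm Sp}(V)$,
so we can always work with \eqref{eq-model}.

For $0\le k\le 2n$ we use the following notation:
\begin{enumerate}
\item[$\bullet$] ${\mathcal S}_{k}$ is the subspace of $\G(V)$ generated by
$[p_{1}\rangle\cup\dots\cup[p_{k}\rangle$, with ${\mathcal S}_{0}=\emptyset$;
\item[$\bullet$] $\rho(n,k)$ is the least number of points which together with
${\mathcal S}_{k}$ generate $\G(V)$;
\item[$\bullet$] $W_{k}$ is the group generated by $t_{p_{1}},\dots,t_{p_{k}}$;
\item[$\bullet$] $R_{k}$ is the set of vectors $w(p_{i})$ with $w\in W_{k}$ and $i\le k$.
\end{enumerate}
The number $\rho(n,k)$ does not depend on the chosen sequence, and $\rho(n,0)$ is the generating rank.
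Since $t_{w(p)}=wt_{p}w^{-1}$, we have $t_{a}\in W_{k}$ for all $a\in R_{k}$. Hence
\begin{equation}\label{eq-sum}
a,b\in R_{k},\;\;(a,b)=1\;\Longrightarrow\;a+b\in R_{k}.
\end{equation}

Let $Q$ be the quadratic form which takes the value $1$ on $p_{1},\dots,p_{2n}$.
From \eqref{eq-model} we get
$$Q(e_{1})=Q(f_{1})=Q(e_{2})=1,\qquad Q(f_{2})=0,$$
$$Q(e_{i})=1+Q(e_{i-1}),\qquad Q(f_{i})=1\qquad(i\ge 3).$$
So the Arf invariant is $1$ for $n=1$, and it is $\lfloor n/2\rfloor$ modulo $2$ for $n\ge 2$.
Thus $Q$ is hyperbolic if and only if $\varepsilon_{n}=1$, where
$$\varepsilon_{0}:=1,\qquad\varepsilon_{1}:=0,\qquad
\varepsilon_{n}:=\frac{1+(-1)^{\lfloor n/2\rfloor}}{2}\quad(n\ge 2).$$
In particular, the exception in Dieudonn\'e's theorem never occurs for $Q$.

\subsection{Lemmas}
The first four lemmas lead to the upper bound, and the fifth gives the lower bound.

\begin{lemma}\label{lemma1}
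A subspace of $\G(V)$ containing $[p\rangle$ is invariant under $t_{p}$.
Consequently, a subspace containing ${\mathcal S}_{k}$ is invariant under $W_{k}$
and contains $[a\rangle$ for every $a\in R_{k}$.
\end{lemma}

\begin{proof}
Let $X$ belong to the subspace. If $p\in X$ then $t_{p}(X)=X$.
Otherwise $Z:=X\cap p^{\perp}$ is a hyperplane of $X$.
Take $x\in X\setminus Z$. The Lagrangians containing $Z$ are
$$Z+\langle x\rangle=X,\qquad Z+\langle p\rangle,\qquad Z+\langle x+p\rangle=t_{p}(X).$$
The first two belong to the subspace, and so does the third.
The second assertion follows because $w([p_{i}\rangle)=[w(p_{i})\rangle$.
\end{proof}

Define
$$r(1)=r(2)=0,\qquad r(3)=2,\qquad r(4)=1,\qquad r(k)=k-2\quad(k\ge 5).$$
Note that $r(k)\le 2n-2$ whenever $1\le k\le 2n$.

\begin{lemma}\label{lemma2}
For $1\le k\le 2n$ there is a set ${\mathcal Y}\subset[p_{k}\rangle$ with $\rho(n-1,r(k))$ elements
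such that ${\mathcal S}_{k-1}\cup{\mathcal Y}$ generates ${\mathcal S}_{k}$. Therefore,
$$\rho(n,k-1)\le\rho(n,k)+\rho(n-1,r(k)).$$
\end{lemma}

\begin{proof}
Among $p_{1},\dots,p_{k-1}$, the vectors orthogonal to $p_{k}$ are $p_{1},\dots,p_{r(k)}$.
They are linearly independent modulo $p_{k}$,
so their images form an $\textsf{E}_{r(k)}$-sequence in the $(2n-2)$-dimensional space $V_{p_{k}}$.
By Subsection 2.3 and the definition of $\rho$,
the subspace $[p_{k}\rangle$ is generated by the traces
$$[p_{i}\rangle\cap[p_{k}\rangle,\qquad i\le r(k),$$
and a set ${\mathcal Y}$ of $\rho(n-1,r(k))$ points.
These traces lie in ${\mathcal S}_{k-1}$, so ${\mathcal Y}$ is as required.
Adding $\rho(n,k)$ suitable points to ${\mathcal S}_{k-1}\cup{\mathcal Y}$ gives a generating set of $\G(V)$.
\end{proof}

\begin{lemma}\label{lemma3}
For $n\ge 1$, the set $R_{2n}$ consists of all non-singular vectors and $W_{2n}={\rm O}(Q)$.
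\end{lemma}

\begin{proof}
Clearly $W_{2n}\subset{\rm O}(Q)$ and all vectors of $R_{2n}$ are non-singular.
By Dieudonn\'e's theorem, it is enough to show that every non-singular vector belongs to $R_{2n}$.
For $n=1$ this follows from \eqref{eq-sum}.
For $n=2$ the graph is the path $p_{1},p_{2},p_{4},p_{3}$.
By \eqref{eq-sum}, $R_{4}$ contains the sums over the ten intervals of this path,
and an elliptic form in dimension $4$ has exactly ten non-singular vectors.

Let $n\ge 3$ and put
$$U:=\langle p_{1},\dots,p_{2n-2}\rangle,\qquad e:=e_{n},\qquad f:=f_{n},\qquad c:=Q(e_{n-1}).$$
Then $U^{\perp}=\langle e,f\rangle$, and we have $Q(f)=1$ and $Q(e)=Q(e+f)=1+c$.
By induction, $R_{2n-2}$ consists of the non-singular vectors of $U$
and $W_{2n-2}$ induces the full orthogonal group on $U$.
This group fixes $e$ and $f$.
By Witt's theorem, it is transitive on the non-singular vectors of $U$
and on the non-zero singular vectors of $U$.
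Let $C$ be the set of non-zero $x\in U$ with $Q(x)=c$. Since $p_{2n-1}=e_{n-1}+e$, we get
\begin{equation}\label{eq-odd}
x+e\in R_{2n-1}\qquad\mbox{for all }x\in C.
\end{equation}
Applying $t_{f}$, we see that $x+e+f\in R_{2n}$ for all $x\in C$.

The set $C$ contains two distinct orthogonal vectors $x,y$.
Indeed, if $c=1$ we take $p_{1}$ and $p_{3}$.
If $c=0$ then $n-1\ge 3$, and $U$ contains a totally singular $2$-dimensional subspace.
As $(x+e,y+e+f)=1$, the rule \eqref{eq-sum} gives $x+y+f\in R_{2n}$.
The vector $x+y$ is non-zero and singular.
By transitivity, and because $f=p_{2n}$, we obtain $z+f\in R_{2n}$ for every singular $z\in U$.

We have now found all non-singular vectors of $V$, except $e$ and $e+f$ when $c=0$.
In that case take $z\in C$.
The vectors $z+f$ and $z+e+f$ belong to $R_{2n}$ and are not orthogonal.
So their sum $e$ belongs to $R_{2n}$, and so does $e+f=t_{f}(e)$.
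\end{proof}

\begin{lemma}\label{lemma4}
For all $n\ge 0$ we have $\rho(n,2n)\le\varepsilon_{n}$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $n\ge 1$.
By Lemmas \ref{lemma1} and \ref{lemma3}, ${\mathcal S}_{2n}$ contains
every Lagrangian on which $Q$ does not vanish identically.
If $Q$ is elliptic, these are all the Lagrangians.
If $Q$ is hyperbolic, Witt's theorem shows that the totally singular Lagrangians
form a single orbit of ${\rm O}(Q)=W_{2n}$.
By Lemma \ref{lemma1}, a subspace containing ${\mathcal S}_{2n}$ and one of them contains all of them.
\end{proof}

\begin{lemma}\label{lemma5}
There are vectors $v_{X}$, $X\in\G(V)$, which span the Euclidean space ${\mathbb R}^{\lambda(n)}$ and satisfy
$$v_{X}\cdot v_{Y}=(-1/2)^{d(X,Y)}.$$
For every line $\{X,Y,Z\}$ we have $v_{X}+v_{Y}+v_{Z}=0$.
\end{lemma}

\begin{proof}
Let $K$ be the symmetric matrix with entries $(-1/2)^{d(X,Y)}$,
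and let $N$ be the space of real functions on $\G(V)$ with zero sum on every line.
By the last fact in Subsection 2.2, the columns of $K$ belong to $N$.

Fix $h\in N$ and $Y\in\G(V)$. Let $s_{j}$ be the sum of $h$ over the points at distance $j$ from $Y$,
and let $b_{j},c_{j}$ be the intersection numbers of the graph.
Summing $h$ over all lines whose nearest point to $Y$ is at distance $j<n$, we get
$$\tfrac{1}{2}b_{j}s_{j}+c_{j+1}s_{j+1}=0.$$
Since $k_{j}b_{j}=k_{j+1}c_{j+1}$, it follows that $s_{j}=k_{j}(-1/2)^{j}h(Y)$.
Hence $Kh=\kappa h$, where $\kappa=\sum_{j}k_{j}4^{-j}$.
So $K/\kappa$ is the orthogonal projection on $N$, and its rank equals its trace.
By \eqref{eq-spheres}, the trace is
$$\frac{|\G(V)|}{\kappa}=\prod_{i=1}^{n}\frac{1+2^{i}}{1+2^{i-2}}=\lambda(n).$$
Thus $K$ is the Gram matrix of a family spanning ${\mathbb R}^{\lambda(n)}$.
The sum of the three vectors on a line has squared length $3-3=0$.
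\end{proof}

\subsection{Proof of Theorem \ref{theorem2}}
By Lemma \ref{lemma5}, the points $X$ for which $v_{X}$ lies in a given linear subspace
form a subspace of $\G(V)$.
So the vectors of a generating set span ${\mathbb R}^{\lambda(n)}$,
and every generating set has at least $\lambda(n)$ elements.

For the upper bound we solve the recursion of Lemma \ref{lemma2}. Define polynomials by
$$\varphi_{0}(z):=1,\qquad \varphi_{k}(z):=\varphi_{k-1}(z)-z\varphi_{r(k)}(z)\quad(k\ge 1),$$
and for $0\le k\le 2n$ put
$$a(n,k):=\frac{4^{n}\varphi_{k}(1/4)+3\cdot 2^{n}\varphi_{k}(1/2)+2\varphi_{k}(1)}{6}.$$
Then
\begin{equation}\label{eq-rec}
a(n,0)=\lambda(n),\qquad a(n,k-1)=a(n,k)+a(n-1,r(k))\quad(1\le k\le 2n).
\end{equation}

\begin{lemma}\label{lemma6}
For all $n\ge 0$ we have $a(n,2n)=\varepsilon_{n}$. Also,
$$a(n,2n-1)=1\;\mbox{ if }\;n\equiv 2\pmod 4,\qquad a(n,2n-2)=1\;\mbox{ if }\;n\equiv 3\pmod 4.$$
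\end{lemma}

\begin{proof}
We have
$$\varphi_{1}=1-z,\quad\varphi_{2}=1-2z,\quad\varphi_{3}=(1-z)(1-2z),\quad\varphi_{4}=(1-z)(1-3z)$$
and $\varphi_{k}=\varphi_{k-1}-z\varphi_{k-2}$ for $k\ge 5$.
Directly, $a(0,0)=1$ and $a(1,2)=0$.
For $k\ge 3$, induction gives $\varphi_{k}(1)=0$ and $\varphi_{k}(1/4)=3\cdot 2^{-k}$. Hence
$$a(n,k)=2^{2n-k-1}+2^{n-1}\varphi_{k}(1/2)\qquad(3\le k\le 2n).$$
At $z=1/2$ the polynomials $\varphi_{3},\varphi_{4},\varphi_{5},\varphi_{6}$ take the values
$0,-\frac14,-\frac14,-\frac18$.
The characteristic roots of the recurrence at this point are $(1\pm\sqrt{-1})/2$,
and their fourth powers are $-\frac14$.
So $\varphi_{k+4}(1/2)=-\frac14\varphi_{k}(1/2)$ for $k\ge 3$. It follows that
$$\varphi_{2m}(1/2)=(-1)^{\lfloor m/2\rfloor}2^{-m}\quad(m\ge 2),\qquad
\varphi_{4m-1}(1/2)=0\quad(m\ge 1).$$
Substituting these values gives all three claims.
\end{proof}

By Lemmas \ref{lemma4} and \ref{lemma6}, we have $\rho(n,2n)\le a(n,2n)$.
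Using Lemma \ref{lemma2} and \eqref{eq-rec}, with induction on $n$ and downward induction on $k$, we obtain
\begin{equation}\label{eq-bound}
\rho(n,k)\le a(n,k)\qquad(0\le k\le 2n).
\end{equation}
In particular, $\rho(n,0)\le\lambda(n)$. So the generating rank is $\lambda(n)$.

The assertion on apartments is proved by induction on $n$, the case $n=0$ being trivial.
Take the sequence \eqref{eq-model} associated with the frame of a given apartment.
The apartment is the union of its traces on $[p_{1}\rangle$ and $[p_{2}\rangle$.
By the inductive hypothesis, each trace lies in a set of $\lambda(n-1)$ points
generating the corresponding parabolic subspace.
Together these two sets generate ${\mathcal S}_{2}$. By \eqref{eq-bound} and \eqref{eq-rec}, at most
$$a(n,2)=\lambda(n)-2\lambda(n-1)$$
further points are needed to generate $\G(V)$.
The resulting set has at most $\lambda(n)$ elements, and hence exactly $\lambda(n)$.
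\qed

\begin{rem}{\rm
The numbers $a(n,k)$ for $n\le 6$ are listed below. The last row is the first new case.
$$
\begin{array}{c|rrrrrrrrrrrrr}
n\backslash k&0&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
0&1\\
1&2&1&0\\
2&5&3&1&1&0\\
3&15&10&5&4&1&0&0\\
4&51&36&21&16&6&2&1&1&1\\
5&187&136&85&64&28&12&6&4&3&2&1\\
6&715&528&341&256&120&56&28&16&10&6&3&1&0
\end{array}
$$
}\end{rem}

\section{Applications of Theorem \ref{theorem2}}

\subsection{Statements}
Let $L(V)$ be the abelian group with one generator for each point of $\G(V)$
and the relation $X+Y+Z=0$ for each line $\{X,Y,Z\}$.

\begin{theorem}\label{theorem3}
The group $L(V)$ is free abelian of rank $\lambda(n)$,
and every generating set of $\G(V)$ with $\lambda(n)$ elements is a basis of it.
In particular, the point-line incidence matrix of $\G(V)$ has rank
$|\G(V)|-\lambda(n)$ over every field.
\end{theorem}

For the field $\F_{2}$, the last assertion is Theorem \ref{theorem1}.

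Now let $Q'$ be a hyperbolic form on $V$, and let ${\mathcal I}(Q')$ be the set of Lagrangians
on which $Q'$ does not vanish identically.
This is a subspace of $\G(V)$.
Indeed, consider the line defined by an $(n-1)$-dimensional totally isotropic subspace $Z$.
If $Z$ is not totally singular then the whole line lies in ${\mathcal I}(Q')$.
Otherwise the hyperbolic plane $Z^{\perp}/Z$ has exactly one non-singular vector,
and exactly one point of the line lies in ${\mathcal I}(Q')$.
The geometry induced on ${\mathcal I}(Q')$ does not depend on $Q'$ up to isomorphism.
It is the near polygon ${\mathbb I}_{n}$; see, for example, \cite{DV}.

\begin{theorem}\label{theorem4}
For $n\ge 3$, the generating rank and the universal embedding dimension of ${\mathbb I}_{n}$
are both equal to $\lambda(n)-1$.
\end{theorem}

Our last result says that generating sets, like apartments, can be recognized from the distances between their points.

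\begin{theorem}\label{theorem5}
Let $V$ and $V'$ be symplectic spaces over $\F_{2}$ of dimensions $2n$ and $2n'$, where $n\ge 3$.
Let ${\mathcal B}$ be a generating set of $\G(V)$ and let
$\psi:{\mathcal B}\to\G(V')$ preserve distances.
Then there are an $(n'-n)$-dimensional totally isotropic subspace $M\subset V'$
and an isomorphism of symplectic spaces $g:V\to M^{\perp}/M$ such that
$$M\subset\psi(X)\;\mbox{ and }\;\psi(X)/M=g(X)\qquad\mbox{for all }X\in{\mathcal B}.$$
In particular, the isometric copies of ${\mathcal B}$ in $\G(V)$ are precisely its images under ${\rm Sp}(V)$.
\end{theorem}

\subsection{Proof of Theorem \ref{theorem3}}
Let ${\mathcal B}$ be a generating set with $\lambda(n)$ elements; it exists by Theorem \ref{theorem2}.
The points whose images lie in a given subgroup of $L(V)$ form a subspace of $\G(V)$.
Hence ${\mathcal B}$ generates the group $L(V)$.
By Lemma \ref{lemma5}, $X\mapsto v_{X}$ defines a homomorphism of $L(V)$ to ${\mathbb R}^{\lambda(n)}$.
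The $\lambda(n)$ vectors $v_{X}$, $X\in{\mathcal B}$, span this space, so they are linearly independent.
Thus there is no non-trivial relation between the elements of ${\mathcal B}$ in $L(V)$.
Finally, the cokernel of the incidence matrix over a field $\F$ is $L(V)\otimes\F$.
\qed

\subsection{Proof of Theorem \ref{theorem4}}
Since $n\ge 3$, Dieudonn\'e's theorem applies to every hyperbolic form $Q'$.
As in Lemma \ref{lemma4}, the subspace ${\mathcal I}(Q')$ and any one point outside it generate $\G(V)$.
So ${\mathcal I}(Q')$ is a maximal proper subspace, and by Theorem \ref{theorem2}
its generating rank is at least $\lambda(n)-1$.
For the opposite inequality we need one more lemma.

\begin{lemma}\label{lemma7}
Let $U$ be a non-degenerate $(2n-2)$-dimensional subspace of $V$ on which $Q$ is elliptic.
Let $Q'$ be the orthogonal sum of $Q|_{U}$ and the elliptic form on $U^{\perp}$.
Then $Q'$ is hyperbolic, and every element of ${\mathcal I}(Q')$ contains a non-singular vector of $U$.
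\end{lemma}

\begin{proof}
The Arf invariant of $Q'$ is $1+1=0$.
Let $X$ be a Lagrangian such that $Z:=X\cap U$ is totally singular.
We have $\dim Z\ge n-2$, and equality holds because $Q|_{U}$ is elliptic.
Then $Z^{\perp}/Z$ is the orthogonal sum of the planes
$A:=(Z^{\perp}\cap U)/Z$ and $U^{\perp}$, and $Q'$ equals $1$ on all non-zero vectors of both planes.

The Lagrangian $X/Z$ of this sum meets $A$ trivially.
It also meets $U^{\perp}$ trivially: if it contained a non-zero $h\in U^{\perp}$,
it would lie in the $3$-dimensional space $A+\langle h\rangle$ and would meet $A$.
So every non-zero vector of $X/Z$ has two non-zero components, and $Q'$ vanishes on it.
Hence $X\not\in{\mathcal I}(Q')$.
\end{proof}

We claim that there is $k$ such that $a(n,k)=1$ and
${\mathcal S}_{k}\supset{\mathcal I}(Q')$ for some hyperbolic form $Q'$.
In each of the three cases below, the equality $a(n,k)=1$ comes from Lemma \ref{lemma6}.
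Put $U:=\langle p_{1},\dots,p_{2n-2}\rangle$.
By Lemma \ref{lemma3}, $R_{2n-2}$ is the set of non-singular vectors of $U$.

If $n\equiv 0,1\pmod 4$ then $Q$ is hyperbolic.
We take $k=2n$ and $Q'=Q$, and apply Lemmas \ref{lemma1} and \ref{lemma3}.

If $n\equiv 3\pmod 4$ then $Q|_{U}$ is elliptic.
We take $k=2n-2$ and apply Lemmas \ref{lemma1} and \ref{lemma7}.

If $n\equiv 2\pmod 4$ then $n\ge 6$, the form $Q|_{U}$ is hyperbolic,
$Q(e_{n-1})=0$ and $Q(e_{n})=1$. We take $k=2n-1$.
By \eqref{eq-odd}, $R_{2n-1}$ contains every non-singular vector of $U+\langle e_{n}\rangle$ other than $e_{n}$.
The subspace
$$U':=\{\,x+(x,p_{1})e_{n}\;:\;x\in U\,\}$$
is non-degenerate and does not contain $e_{n}$.
The restriction of $Q$ to $U'$ is isomorphic to the form $Q(x)+(x,p_{1})$ on $U$,
which is elliptic because $Q(p_{1})=1$.
It remains to apply Lemma \ref{lemma7} to $U'$ and to use Lemma \ref{lemma1}. The claim is proved.

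By Lemma \ref{lemma2}, \eqref{eq-bound} and \eqref{eq-rec}, the subspace ${\mathcal S}_{k}$ is generated by at most
$$\sum_{j=1}^{k}a(n-1,r(j))=a(n,0)-a(n,k)=\lambda(n)-1$$
points. So it is proper by Theorem \ref{theorem2}, and ${\mathcal S}_{k}={\mathcal I}(Q')$ by maximality.
Thus the generating rank of ${\mathbb I}_{n}$ is $\lambda(n)-1$.

A generating set of ${\mathcal I}(Q')$ of this size, together with one more point, generates $\G(V)$.
By Theorem \ref{theorem3}, it is linearly independent in $L(V)\otimes\F_{2}$.
So the universal embedding dimension of ${\mathbb I}_{n}$ is at least $\lambda(n)-1$,
and it cannot exceed the generating rank.
\qed

\subsection{Proof of Theorem \ref{theorem5}}
We rely on the classification of isometric embeddings of dual polar graphs,
stated here only for the spaces we need.

\begin{theorem}[\cite{Pankov}, Theorem 3 and Subsection 4.1]\label{theorem6}
Let $n\ge 3$ and let $\Psi:\G(V)\to\G(V')$ preserve distances.
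Then there are an $(n'-n)$-dimensional totally isotropic subspace $M\subset V'$
and an embedding $g$ of the polar space of $V$ in the polar space of $M^{\perp}/M$
such that $M\subset\Psi(X)$ and $\Psi(X)/M=\langle g(X)\rangle$ for all $X\in\G(V)$.
\end{theorem}

Over $\F_{2}$, such an embedding is an injection on non-zero vectors which sends orthogonal pairs to orthogonal pairs.
The spaces $V$ and $M^{\perp}/M$ have equally many vectors and equally many orthogonal pairs.
So, after putting $g(0)=0$, we get a bijection satisfying $(g(x),g(y))=(x,y)$.
This bijection is linear, because $g(x+y)+g(x)+g(y)$ is orthogonal to every vector.
It is therefore enough to extend $\psi$ to a distance preserving mapping on $\G(V)$.

Let $v_{X}$ and $v'_{X'}$ be the vectors given by Lemma \ref{lemma5} for $V$ and $V'$.
The families $(v_{X})_{X\in{\mathcal B}}$ and $(v'_{\psi(X)})_{X\in{\mathcal B}}$
have the same Gram matrix, and the first spans ${\mathbb R}^{\lambda(n)}$.
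Hence there is a linear isometric mapping
$T:{\mathbb R}^{\lambda(n)}\to{\mathbb R}^{\lambda(n')}$ with
$T(v_{X})=v'_{\psi(X)}$ for all $X\in{\mathcal B}$.

Let ${\mathcal D}$ be the set of $X\in\G(V)$ such that $T(v_{X})=v'_{X'}$ for some $X'\in\G(V')$.
The inner product of two of our vectors determines the distance between the corresponding points.
So $X'$ is unique, and $X\mapsto X'$ preserves distances on ${\mathcal D}$.
Suppose that $\{X,Y,Z\}$ is a line with $X,Y\in{\mathcal D}$.
Then $X'$ and $Y'$ are adjacent. If $Z'$ is the third point of their line then
$$T(v_{Z})=-T(v_{X})-T(v_{Y})=-v'_{X'}-v'_{Y'}=v'_{Z'}.$$
Thus ${\mathcal D}$ is a subspace containing ${\mathcal B}$.
So ${\mathcal D}=\G(V)$, and $X\mapsto X'$ is the required extension.
\qed

\end{document}
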